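# Exact limits on electron attachment through a centrifugal barrier, with application to C₆₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which attachment probabilities are possible for a target of radius $R$ behind a centrifugal barrier, whatever its internal dynamics. In each partial wave $l\ge1$ the criterion is the positivity of one explicit matrix. It gives the largest possible thermal p-wave rate at every temperature. This rate lies below the unitarity limit and is not activated: on cooling it rises to $54.8\,\hbar R/m_e$. With polarization forces included, we obtain the exact low-temperature maximum for every $l\ge1$, and a finite ceiling on the total rate for C₆₀.

---

Tosatti and Manini [1] proposed that thermal electrons attach to C₆₀ mainly in the p wave. Using a square well of radius 5.27 Å, they identified the activation energy of 0.26 eV reported by Smith, Španěl and Märk [2] with the centrifugal barrier. Two developments have followed.

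The first is experimental. Beam measurements found attachment near zero energy and assigned it to the s wave [3]. Viggiano *et al.* [4] then obtained a thermal rate close to $10^{-6}$ cm³ s⁻¹, falling slightly with temperature, which superseded the earlier data.

The second is the refinement of capture theory, which now includes polarization, higher partial waves and finite size [5]. Its application to C₆₀ needs empirical correction factors [4]. Like quantum-defect models [6], it prescribes a simple boundary condition at short distance, so it does not cover the arbitrary resonances of a large molecule. The general limit in common use is unitarity, which ignores the barrier and diverges when summed over $l$.

In this letter we find exactly what the barrier permits. The closest quantum results are Wigner's limits on resonance widths and elastic phase shifts, with their extensions to higher $l$ and to long-range forces [7], and the energy-averaged bounds of Enss and Simon [8]. Closer in form are the Bode–Fano limits for passive networks and electromagnetic multipoles [9,10], and our conditions for $l=1,2$ have the same form as these.

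The classical proofs, however, use a causality condition that does not apply to massive particles [11]. Indeed the classical sum rule is false for s-wave electrons, where the $1/v$ law makes its integral diverge. We use completeness instead, which allows any number of bound states. To our knowledge the resulting criterion for all $l$, its converse and the thermal limits are new.

We fix the initial molecular state and the partial wave, and write $E=\hbar^2k^2/2m_e$. Our hypothesis is that the full Hamiltonian $H$ is self-adjoint and, in units of $\hbar^2/2m_e$, acts on entrance-channel wave packets supported in $r>R$ as

$$h=-\frac{d^2}{dr^2}+U(r),\qquad U=\frac{l(l+1)}{r^2}+O(r^{-4}).$$

Any such $H$ will be called a target. Nothing is assumed about the interior or the other channels.

Let $f_k\sim e^{i(kr-l\pi/2)}$ solve $hf_k=k^2f_k$. The exterior scattering wave is $\bar f_k-Sf_k$. Put $\eta=|S|$ and $P=1-\eta^2$. The loss probability $P$ includes attachment, so upper limits on $P$ apply to attachment as well. With $k_T=\sqrt{2m_ek_BT}/\hbar$ and $y=k^2/k_T^2$, the thermal rate is

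$$A_l(T)=(2l+1)A_u\int_0^\infty P\,e^{-y}dy,\qquad A_u=\frac{2\sqrt\pi\,\hbar}{m_ek_T}. \tag{1}$$

Unitarity gives $A_l\le(2l+1)A_u$, with $A_u=5.0\times10^{-7}$ cm³ s⁻¹ at 300 K.

Between exterior points, the outgoing Green function of $H$ in the entrance channel is $(i/2k)[\bar f_k(r_<)-Sf_k(r_<)]f_k(r_>)$. Take a real $\chi$ of compact support in $r>R$, and let $F(k)=\int\chi f_k\,dr$. The imaginary part of the Green function gives the spectral density of $\chi$ in the continuum,

$$\frac1\pi\left[|F|^2-{\rm Re}(SF^2)\right]dk. \tag{2}$$

The whole spectral measure has mass $\|\chi\|^2$, and bound states contribute positively to it. Therefore

$$\int_0^\infty(1-\eta)\,|F|^2\,dk\le\pi\|\chi\|^2. \tag{3}$$

By truncation and Fatou's lemma, (3) holds for every real $\chi\in L^2(R,\infty)$, with $F$ defined as a limit in the mean on compact subintervals of $k>0$. This use of completeness is familiar from inverse scattering [12].

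We begin with the bare barrier $U=l(l+1)/r^2$, $l\ge1$, which is the setting of Ref. [1]. Here $f_k=\hat h_l(kr)$ is the Riccati–Hankel function, whose imaginary part is the regular function $\hat\jmath_l(kr)$. Call $\theta(k)$ a *profile* if it is bounded, non-negative and zero near $k=0$. Define

$$\tau(k)=kR-\frac k\pi\int_0^\infty\frac{\theta(q)\,dq}{q^2-k^2},\qquad I_j=\frac1\pi\int_0^\infty\frac{\theta(k)\,dk}{k^{2j}}. \tag{4}$$

Near the origin $\tau=(R-I_1)k-I_2k^3-I_3k^5-\dots$. With $z=k^2$ and $n=\lfloor(l-1)/2\rfloor$, set

$$\mu(z)=\frac{\tan\tau}{k}=\sum_{j\ge0}\mu_jz^j,\qquad M_l=(\mu_{l-1-i-j})_{i,j=0}^{n}. \tag{5}$$

Our main result has two parts.

*(i) For any target, every profile with $\theta\le\ln(1/\eta)$ has $M_l$ positive semidefinite. It is positive definite unless $\theta=\ln(1/\eta)$ almost everywhere.*

*(ii) If a profile has $M_l$ positive definite, there is a target with $\eta=e^{-\theta}$.*

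Any $\ln(1/\eta)$ is an increasing limit of profiles, so every possible $P$ is a limit of those constructed in (ii). Since $\mu_0=R-I_1$ and $\mu_1=\mu_0^3/3-I_2$, the first two conditions, with $\theta=\ln(1/\eta)$, are

$$l=1:\quad\int_0^\infty\ln\frac1{1-P}\,\frac{dk}{k^2}\le2\pi R,\qquad\qquad l=2:\quad 3I_2\le(R-I_1)^3. \tag{6}$$

To prove (i), we adapt $\chi$ to the profile by Szegő's device of outer functions. By Poisson's formula, $e^{i(\tau-kR)}$ and its inverse are bounded and analytic for ${\rm Im}\,k>0$, and $|e^{i\tau}|^2=e^{\theta}$ for $k>0$.

Let $a(z)=\sum_{i=0}^na_iz^i$ be real. Let $b(z)$ consist of the terms of $\mu a$ of degree below $\lfloor l/2\rfloor$, and put $d=\mu a-b=O(z^{\lfloor l/2\rfloor})$. Define

$$p(k)=a-ikb,\qquad\Psi(k)=e^{i\tau}p.$$

Then $\Psi(-k)=\overline{\Psi(k)}$ for real $k$, and $|\Psi|\le C(1+|k|)^{l-1}e^{-R\,{\rm Im}\,k}$ in the upper half plane. For small real $k$,

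$${\rm Re}\,\Psi=(a+z\mu b)\cos\tau,\qquad{\rm Im}\,\Psi=kd\cos\tau=O(k^l). \tag{7}$$

To secure convergence, multiply $\Psi$ by the uniformly bounded factor $[1-(\epsilon k/(\epsilon k+i))^l]^{l+1}$. The product $\Psi_\epsilon$ has the same symmetry and is $O(|k|^{-2}e^{-R\,{\rm Im}\,k})$ at infinity. It satisfies ${\rm Im}\,\Psi_\epsilon=O(k^l)$ at the origin, uniformly in $\epsilon\le1$. Now take

$$\chi(r)=\frac2\pi\int_0^\infty\frac{{\rm Im}\,\Psi_\epsilon(q)}{q^{l}}\,\hat\jmath_l(qr)\,dq=\frac1{i\pi}\int_{-\infty}^\infty\frac{\Psi_\epsilon(q)}{q^{l}}\,\hat\jmath_l(qr)\,dq .$$

For $r<R$ the last contour closes in the upper half plane, so $\chi=0$ there. For ${\rm Im}\,k>0$ the Wronskian identity gives

$$\int_0^\infty\hat\jmath_l(qr)\,\hat h_l(kr)\,dr=\frac{q^{l+1}k^{-l}}{q^2-k^2}.$$

The Kramers–Kronig relation for $\Psi_\epsilon$ then yields $F=k^{-l}\Psi_\epsilon$. Parseval's formula gives $\pi\|\chi\|^2=2\int_0^\infty({\rm Im}\,\Psi_\epsilon)^2k^{-2l}dk$.

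Insert these in (3) and let $\epsilon\to0$, using Fatou's lemma on the left and dominated convergence on the right. Because $|\Psi|^2-2({\rm Im}\,\Psi)^2={\rm Re}\,\Psi^2$ and $|\Psi|^2=e^\theta|p|^2$, the result is

$$\int_0^\infty\frac{|p|^2-{\rm Re}\,\Psi^2}{k^{2l}}\,dk\ \ge\ \int_0^\infty\frac{(1-\eta e^\theta)|p|^2}{k^{2l}}\,dk\ \ge\ 0. \tag{8}$$

The function $[p(k)p(-k)-\Psi^2]k^{-2l}$ is analytic in the upper half plane and $O(k^{-2})$ at infinity. By (7) its even part is regular at the origin. Indenting the contour there shows that the left side of (8) is $\pi$ times the coefficient of $k^{2l-1}$ in

$${\rm Re}\,\Psi\ {\rm Im}\,\Psi=k\,(\mu a^2-ab-z\mu d^2\cos^2\tau).$$

The polynomial $ab$ has degree at most $l-2$, and $zd^2=O(z^l)$, so only $\mu a^2$ contributes. The left side of (8) is thus $\pi\sum_{ij}a_ia_j\mu_{l-1-i-j}$. This proves (i), including the strict case.

To prove (ii), we first construct $S$. A positive definite Hankel matrix of order $n+1$ is the moment matrix of $n+1$ real nodes $\xi_s$ with weights $\omega_s>0$ [13]. Apply this to $M_l$ with its rows and columns reversed, and define

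$$\nu(z)=\sum_s\frac{\omega_s}{1-\xi_sz}\quad(l\text{ odd}),\qquad\nu(z)=\mu_0+\sum_s\frac{\omega_sz}{1-\xi_sz}\quad(l\text{ even}).$$

In both cases $\nu=\mu+O(z^l)$. Hence

$$S(k)=\frac{1+ik\nu}{1-ik\nu}\,e^{-2i\tau} \tag{9}$$

has modulus $e^{-\theta}$ for $k>0$ and equals $1+O(k^{2l+1})$ at the origin.

Its poles in ${\rm Im}\,k>0$ are the zeros of $z\nu+ik$ for odd $l$, and of $\nu+i/k$ for even $l$. The imaginary part of either function has the sign of ${\rm Im}\,z$. The zeros therefore lie at real points $z=-\kappa_b^2$, where the function has a positive $z$-derivative. It follows that $D(\kappa)=1+\kappa\nu(-\kappa^2)$ satisfies $(-1)^{l+1}D'(\kappa_b)>0$. The residue of $S$ at $i\kappa_b$ is $2ie^{-2i\tau(i\kappa_b)}/D'(\kappa_b)$, in which the exponential is real and positive.

For smooth real $\chi$ of compact support in $r>R$, we have $F(i\kappa)^2=(-1)^l|F(i\kappa)|^2$. The function $(S-1)F^2$ is regular at the origin and $O(k^{-2})$ at infinity in the upper half plane. Closing the contour gives

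$$\frac1\pi\int_0^\infty{\rm Re}\,[(S-1)F^2]\,dk=\sum_bC_b^2|F(i\kappa_b)|^2,\qquad C_b^2=\frac{2e^{-2i\tau(i\kappa_b)}}{|D'(\kappa_b)|}.$$

Combine this with the free Parseval formula $\pi\|\chi\|^2=\int_0^\infty(|F|^2-{\rm Re}\,F^2)\,dk$. It shows that the linear map

$$\chi\mapsto\left(\frac{\int\chi(\bar f_k-Sf_k)\,dr}{\sqrt{2\pi}},\ \ \frac{\sqrt{1-|S|^2}\,F(k)}{\sqrt{2\pi}},\ \ C_bF(i\kappa_b)\right)$$

preserves the norm of real functions. Inner products of their images are real, so it extends to an isometry on $L^2(R,\infty)$.

The image lies in a space consisting of two continua and finitely many discrete states. On that space let $H$ be multiplication by $k^2$ on the continua and by $-\kappa_b^2$ on the discrete states. This $H$ is self-adjoint, and integration by parts shows that it acts as $h$ on exterior packets. Its spectral density is (2) with the function (9). As $\chi$ varies, $F(k)$ takes all complex values, so the density determines $S$. This proves (ii).

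We can now maximize the p-wave rate exactly. In terms of $y$, condition (6) reads $\int y^{-3/2}\ln[1/(1-P)]\,dy\le4\pi k_TR$. For a multiplier $\lambda>0$, the expression $Pe^{-y}+\lambda y^{-3/2}\ln(1-P)$ is concave in $P$ and is largest at

$$P=\max\{0,\ 1-\lambda y^{-3/2}e^y\}.$$

The ends of the window in which $P>0$ can be written $y_{1,2}=3se^{\mp s}/(2\sinh s)$, with $s>0$. Elementary integration gives

$$4\pi k_TR=\Big[6y^{-1/2}+4y^{1/2}\Big]_{y_2}^{y_1},\qquad A_1^{\max}=3A_u\Big[(1-2y)e^{-y}\Big]_{y_2}^{y_1}. \tag{10}$$

By (i), no target exceeds this rate. By (ii), the optimal profile multiplied by any factor below 1 is realized, so (10) is the exact supremum. For $R=5.27$ Å it gives:

| $T$ (K) | $s$ | fraction of unitarity limit | $A_1^{\max}$ ($10^{-6}$ cm³ s⁻¹) |
|---|---|---|---|
| 300 | 1.85 | 0.66 | 1.0 |
| 30 | 1.28 | 0.37 | 1.7 |
| 3 | 0.87 | 0.16 | 2.4 |
| $\to0$ | $\to0$ | $\to0$ | 3.3 |

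The rate is concave in $\theta$ and the constraint is linear. Hence $A_1^{\max}/A_u$ is a concave function of $k_TR$ that vanishes at zero. Since $A_u\propto1/k_T$, the maximal rate can only rise on cooling. Its limit is

$$A_1^{\max}(0)=24\pi^{3/2}\left(\frac3{2e}\right)^{3/2}\frac{\hbar R}{m_e}=54.8\,\frac{\hbar R}{m_e}.$$

The optimal target changes with $T$. For any one target, integrating (1) and using (6) gives the sum rule

$$\int_0^\infty A_1(T)\,\frac{dT}T=\frac{6\pi\hbar}{m_e}\int_0^\infty P\,\frac{dk}{k^2}\le12\pi^2\,\frac{\hbar R}{m_e}. \tag{11}$$

The barrier therefore imposes no activation energy. Nor does a measured activation energy identify the barrier. A constant $P=P_0$ above any threshold $k_0$ is realizable if $\ln[1/(1-P_0)]<2\pi k_0R$, and it gives $A_1=3P_0A_ue^{-E_0/k_BT}$ with $E_0=\hbar^2k_0^2/2m_e$. The unit sticking assumed in Ref. [1], when imposed as a boundary condition, gives an activation energy of at most $k_BT$ [14].

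A real molecule also attracts the electron at long range. We therefore take

$$U=\frac{l(l+1)}{r^2}-\sum_{j\ge1}\frac{W_j}{r^{2j+2}},\qquad W_j\ge0,\qquad W_1=\beta^2=\frac{m_ee^2\alpha}{\hbar^2},$$

where $\alpha$ is the polarizability and the series converges down to some radius below $R$. This class includes the image potential of a conducting sphere. Let $f_0\sim r^{-l}$ be the decaying zero-energy solution, and take $R$ large enough that $f_0>0$ for $r\ge R$. Define

$$N_l=\int_R^\infty f_0^2\,dr,\qquad\rho_l=\frac{N_l}{f_0(R)^2},\qquad w=\frac{f_0'}{f_0}.$$

By the Darboux transformation [12], $g_k=(f_k'-wf_k)/k$ is the outgoing solution of unit amplitude for $\tilde U=U-2w'$, whose angular momentum is $l-1$. For $\chi=f_0$ the Wronskian identity gives $F=f_0(R)g_k(R)/k$. Since $P\le2(1-\eta)$, inequality (3) yields

$$\int_0^\infty P\,|g_k(R)|^2\,\frac{dk}{k^2}\le2\pi\rho_l. \tag{12}$$

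To pass to rates, we replace $k^{2l+1}e^{-y}$ in (1) by its maximum, reached at $y=l+\frac12$:

$$\frac{A_l}{(2l+1)A_u}\le2\gamma_lk_T^{2l-1}\int_0^\infty P\,\frac{dk}{k^{2l}},\qquad\gamma_l=\left(\frac{2l+1}{2e}\right)^{l+1/2}. \tag{13}$$

The first consequence is that *the supremum over all targets with this tail satisfies, as $T\to0$,*

$$A_l^{\max}(T)=(2l+1)A_u\,\frac{4\pi\gamma_l\,k_T^{2l-1}}{[(2l-1)!!]^2N_l}\,[1+o(1)]. \tag{14}$$

To see this, recall that for $O(r^{-4})$ tails a rescaled outgoing solution tends to the decaying zero-energy solution as $k\to0$ [15]. Here this means

$$k^lf_k(R)\to(2l-1)!!\,f_0(R),\qquad k^{l-1}g_k(R)\to(2l-1)!!\,N_l/f_0(R).$$

Use (12) and (13) on a small fixed interval of $k$. The remaining $k$ contribute an exponentially small rate by unitarity, and the upper bound in (14) follows.

For the lower bound, impose at $R$ the logarithmic derivative $L=w(R)+\rho_lk_0^2(1-i\epsilon)$, with $k_0^2=(l+\frac12)k_T^2$. A flat continuum of inner states produces such a condition. With $\Lambda=f_k'(R)/f_k(R)$, matching gives $P=-4\,{\rm Im}\,L\ {\rm Im}\,\Lambda/|\Lambda-L|^2$. Moreover ${\rm Im}\,\Lambda=k/|f_k(R)|^2$, and $\Lambda-w(R)=kg_k(R)/f_k(R)=\rho_lk^2[1+o(1)]$. Setting $k=k_0t$, we find as $T\to0$

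$$P\,\frac{dk}{k^{2l}}\to\frac4{[(2l-1)!!]^2N_l}\ \frac{\epsilon t\,dt}{(t^2-1)^2+\epsilon^2}.$$

As $\epsilon\to0$ the last factor concentrates at $t=1$ with mass $\pi/2$, which attains (14).

The second consequence holds at all temperatures: *for the p wave, $\int P\,dk/k^2\le2\pi\rho_1$.* Thus (11) and the bound $A_1\le54.8\,\hbar R/m_e$ remain valid with $\rho_1$ in place of $R$.

By (12) it suffices to show $|g_k(R)|\ge1$. Write $rw=-l+\sum_{j\ge1}c_jr^{-2j}$. The equation $w'+w^2=U$ gives

$$(2j+2l+1)c_j=W_j+\sum_{i=1}^{j-1}c_ic_{j-i},\qquad\tilde U=\frac{l(l-1)}{r^2}+\sum_{j\ge1}\frac{(4j+2)c_j-W_j}{r^{2j+2}}. \tag{15}$$

All $c_j$ are positive and $w$ is analytic on $r\ge R$, so the series converge there by Pringsheim's theorem. For $l=1$ we have $(4j+2)c_j>W_j$, and hence $\tilde U'<0<\tilde U''$.

The next step is a monotonicity argument of Hartman's type [16]. Put $g_k'/g_k=-u+iv$. The Riccati equation gives $v'=2uv$ and $u'=u^2-v^2+k^2-\tilde U$. Therefore

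$$Q=\tfrac12u'^2+2u^2v^2+u\tilde U'\qquad\text{satisfies}\qquad Q'=u\,(2u'^2+8u^2v^2+\tilde U'').$$

At large $r$, $u\simeq-\tilde U'/4k^2>0$ and $Q\to0$. At an outermost zero of $u$, integration from infinity would give $Q<0$, whereas there $Q=u'^2/2\ge0$. So $u>0$ throughout, and $|g_k|$ decreases outward to 1, as required.

We finally apply this to C₆₀. We keep only the dipole term, with $\alpha=76.5$ Å³ [17], so that $\beta=12.0$ Å, and choose $R=\beta/2=6.0$ Å. Then $f_0\propto j_l(\beta/r)$, where $j_l$ is the spherical Bessel function.

From $\int_0^2j_1^2t^{-2}dt=0.1736$ and $j_1(2)^2=0.1896$ we get $\rho_1=11.0$ Å and $1/N_1=7.7$ Å. By (14), the largest p-wave rate at low temperature is $4.9\times10^{-6}$ cm³ s⁻¹. This is 5.6 times the Langevin rate $2\pi\hbar\beta/m_e$. In the same limit the unitarity bound diverges, while the p-wave rate of capture theory vanishes.

For $l\ge2$, the estimates of note [18], inserted in (12) and (13), give

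$$\frac{A_l}{(2l+1)A_u}\le K_l(k_TR)^{2l-1},\qquad K_l=\frac{4\pi\gamma_l}{2l-1}\left[\frac{(2l+3)\,x_l}{(2l+1)(2l-3)!!\,\sin x_l}\right]^2, \tag{16}$$

where $x_l=2\sqrt{(2l-3)/(2l+3)}$. The constants $K_3,\dots,K_7$ are below $1.79$, $0.221$, $0.0186$, $1.19\times10^{-3}$ and $6.1\times10^{-5}$. Later ones fall by more than a factor of 20 at each step.

We use unitarity for $l\le2$, and the smaller of unitarity and (16) for higher $l$. With $k_TR=0.639$ at 500 K, the total rate $A=\sum_lA_l$ obeys

$$\begin{aligned}A(500\,{\rm K})&<10.5\,A_u<4.1\times10^{-6}\ {\rm cm^3\,s^{-1}},\\ A(2000\,{\rm K})&<27.2\,A_u<5.3\times10^{-6}\ {\rm cm^3\,s^{-1}}.\end{aligned} \tag{17}$$

The measured rate [4] is about a quarter of the first ceiling.

A finite ceiling also limits the activation energy. At fixed molecular state, $E_a=k_BT^2\,d\ln A/dT=\langle E\rangle-\frac32k_BT$, where the average is over the electrons that attach. Jensen's inequality gives

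$$\frac{A(4T)}{A(T)}=\frac18\left\langle e^{3E/4k_BT}\right\rangle\ge\frac18\exp\left(\frac{3E_a}{4k_BT}+\frac98\right).$$

By (17), $E_a=0.26$ eV at 500 K requires $A<1.5\times10^{-7}$ cm³ s⁻¹ at that temperature. A rate of $10^{-6}$ cm³ s⁻¹ forces $E_a<0.16$ eV, whatever the mechanism and whichever partial waves take part.

In conclusion, the attachment probabilities compatible with a centrifugal barrier are characterized by the positivity of $M_l$, and (10) is the best possible limit on the p-wave rate. The barrier restricts an integral over all energies and does not by itself produce an Arrhenius law. With polarization included, (14) is sharp, but the finite-temperature bounds are not claimed to be. The numbers for C₆₀ neglect higher multipoles and inelastic couplings beyond 6 Å. The results do not fix how the observed rate divides between s and p waves, which remains a question about the vibronic dynamics of the anion.

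---

[1] E. Tosatti and N. Manini, Chem. Phys. Lett. **223**, 61 (1994).

[2] D. Smith, P. Španěl and T. D. Märk, Chem. Phys. Lett. **213**, 202 (1993).

[3] O. Elhamidi, J. Pommier and R. Abouaf, J. Phys. B **30**, 4633 (1997); V. Kasperovich, G. Tikhonov and V. V. Kresin, Chem. Phys. Lett. **337**, 55 (2001); V. S. Prabhudesai, D. Nandi and E. Krishnakumar, Eur. Phys. J. D **35**, 261 (2005).

[4] A. A. Viggiano, J. F. Friedman, N. S. Shuman, T. M. Miller, L. C. Schaffer and J. Troe, J. Chem. Phys. **132**, 194307 (2010).

[5] E. Vogt and G. H. Wannier, Phys. Rev. **95**, 1190 (1954); I. I. Fabrikant and H. Hotop, Phys. Rev. A **63**, 022706 (2001); E. I. Dashevskaya, I. Litvin, E. E. Nikitin and J. Troe, Phys. Chem. Chem. Phys. **10**, 1270 (2008); E. E. Nikitin and J. Troe, *ibid.* **12**, 9011 (2010).

[6] K. Jachymski, M. Krych, P. S. Julienne and Z. Idziaszek, arXiv:1407.8030.

[7] T. Teichmann and E. P. Wigner, Phys. Rev. **87**, 123 (1952); E. P. Wigner, *ibid.* **98**, 145 (1955); H.-W. Hammer and D. Lee, arXiv:1002.4603; S. Elhatisari, S. König, D. Lee and H.-W. Hammer, arXiv:1303.5261.

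[8] V. Enss and B. Simon, Commun. Math. Phys. **76**, 177 (1980).

[9] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945); L. J. Chu, J. Appl. Phys. **19**, 1163 (1948); R. M. Fano, J. Franklin Inst. **249**, 57 and 139 (1950). The factorization (9) into a rational unimodular factor and an outer factor follows this theory.

[10] A. Bernland, M. Gustafsson and S. Nordebo, J. Phys. A **44**, 145401 (2011); E. Corsaro, A. Alù and C. Forestiere, arXiv:2606.24658; N. Han *et al.*, arXiv:2608.10427.

[11] See O. D. Miller and F. Monticone, arXiv:2605.24738, footnote 66.

[12] K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, 2nd ed. (Springer, 1989).

[13] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965), Ch. 1.

[14] Ref. [1] uses the elastic cross section, which amounts to $P=4\sin^2\delta_1$ and can exceed 1. Unit sticking is usually expressed by an ingoing wave at $R$ (J. M. Blatt and V. F. Weisskopf, *Theoretical Nuclear Physics*, Wiley, 1952). Put $x=kR$ and $X^2=X_0^2+x^2$, where $X/R$ is the inner wave number and $X_0\simeq5.8$ for the well of Ref. [1]. Matching gives

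$$4x^3/P=(1-x^2+x^4)/X+2x^3+X(1+x^2).$$

For $X_0\ge1$ the right side increases with both $x$ and $X$. So $P/E^{3/2}$ decreases with $E$, $A_1/T$ decreases with $T$, and $E_a\le k_BT$.

[15] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, 1982), Ch. 12.

[16] P. Hartman, Amer. J. Math. **83**, 154 (1961).

[17] R. Antoine *et al.*, J. Chem. Phys. **110**, 9771 (1999).

[18] Let $l\ge2$, $x=\beta/r\le2$ and $V=\tilde U-l(l-1)/r^2$. By (15), $r^4V/\beta^2$ equals $-(2l-3)/(2l+3)$ plus a positive remainder that increases with $x$ and decreases with $l$. In the extreme case $l=2$, $x=2$, one has $r^2\tilde U=2(xj_2'/j_2)^2-6+x^2=1.85<2$. Hence $-\beta_l^2/r^4\le V\le0$ in all cases, with $\beta_l=x_lR$.

Write $\hat h=\hat h_{l-1}(kr)$ and $\sigma=[\ln(g_k/\hat h)]'$. Then $(\hat h^2\sigma)'=\hat h^2(V-\sigma^2)$. Now $|\hat h|^2$ is a polynomial in $(kr)^{-2}$ with positive coefficients. It therefore decreases with $r$, and

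$$|\sigma(r)|\le\int_r^\infty\left(\beta_l^2t^{-4}+|\sigma|^2\right)dt.$$

The corresponding equality is solved by $Y'/Y$, with $Y=(r/\beta_l)\sin(\beta_l/r)$. Gronwall's lemma gives $|\sigma|\le Y'/Y$, so $|g_k/\hat h|\ge Y$. Keeping only the top term of $|\hat h|^2$,

$$|g_k(R)|\ge\frac{(2l-3)!!}{(kR)^{l-1}}\,\frac{\sin x_l}{x_l}.$$

Finally, the Bessel series gives $1-x^2/(4l+6)\le r^lf_0\le1$. Thus $\rho_l\le\dfrac{R}{2l-1}\left(\dfrac{2l+3}{2l+1}\right)^2$.
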